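\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EX}{\mathbb E}
\newcommand{\Eth}{E_\mathrm{th}}
\newcommand{\Ec}{E_\mathrm{c}}
\newcommand{\TT}{\mathcal T}

\begin{document}
\title{Activated dynamics: percolation of metabasins and the exact barrier\\ in the Correlated Random Energy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trap description of the Correlated Random Energy Model (CREM) assumes that deep minima are all escaped at a common threshold energy. We prove this for typical deep minima and for the ground state, at every value of the correlation parameter $\alpha$. The threshold is a percolation transition, located at an explicit energy $\Ec$. Up to $o(\sqrt{N/\log N})$, $\Ec$ is both the height of the lowest path between deep minima and the energy that enters their Arrhenius lifetimes. We also determine the landscape across the transition. Metabasins are scale-free random trees, and above $\Ec$ there is a unique giant metabasin, whose size we compute. The critical exponents are those of mean-field percolation for $\alpha>\frac12\log2$, and vary continuously with $\alpha$ below this value.
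\end{abstract}
\maketitle

In the Trap model of glassy relaxation \cite{bouchaud}, the system leaves a minimum of energy $E$ by climbing to a level that is the same for all minima. To derive this picture from a microscopic model, one has to show that such a level exists. No path should lead away below it, and paths just above it should lead everywhere.

In the Random Energy Model (REM) \cite{derrida}, trap-like aging of Metropolis dynamics is a theorem \cite{cerny,gayrard}, and the connectivity of the landscape reduces to independent percolation on the hypercube \cite{aks,reidys}. Less is known when energies are correlated. For the $p$-spin model there are proofs of aging under random hopping dynamics \cite{bbc}, whose trajectories ignore the landscape. At large fixed $p$ there are proofs of shattering \cite{gjk,elalaoui} and of slow mixing \cite{kouraich}. The latter results control the energy on whole spheres around a configuration, so they bound barriers from below without locating them. Barriers and thresholds have also been measured in simulations \cite{hartarsky,stariolo}, and even in the REM several inequivalent thresholds are in use \cite{du}.

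Baity-Jesi, Achard-de Lustrac and Biroli introduced the Correlated REM (CREM) as a bridge between these two models \cite{crem}. By asking when the lowest neighbor of a configuration is typically as low as the configuration itself, they obtained
\begin{equation}\label{eq:eth}
\Eth=-\sqrt{2\coth(\alpha)\,N\log N}\,.
\end{equation}
They argued, with numerical support at small $N$, that the connected regions below $\Eth$ act as traps. This criterion involves one spin flip, and leaves open what long paths can do.

Here we solve the connectivity problem of the CREM. We locate the true threshold on the scale $\sqrt{N/\log N}$ on which the transition takes place, describe the metabasins on both sides of it, and prove the Arrhenius law. Equation~\eqref{eq:eth} turns out to be the correct leading term. The geometry at the threshold differs from that of the REM, and changes qualitatively at $\alpha=\frac12\log2$. Proofs are in the appendices.

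{\it The model.}
Configurations are points $x\in\{\pm1\}^N$, $d$ is the Hamming distance, and $x^i$ is $x$ with spin $i$ flipped. The energies are centered Gaussians with
\begin{equation}\label{eq:model}
\EX[E(x)E(z)]=NK(d(x,z))\,,\qquad K(d)=(1-2d/N)^p\,.
\end{equation}
Here $p=\alpha N+O(1)$ is an integer, and $\alpha\in(0,\infty)$ is fixed as $N\to\infty$. We write $\rho=e^{-2\alpha}$ and $\sigma=\sqrt{1-\rho^2}$. Two configurations are called \emph{distant} if $N/4\le d\le3N/4$, which holds for all but an exponentially small fraction of pairs.

{\it The threshold window.}
For fixed $m>0$, set $\lambda=(1-\rho)m$ and
\begin{equation}\label{eq:window}
\tau^2=2\log N-\log\log N-\log(4\pi\lambda^2)\,,\qquad u=\tau\sqrt{\coth\alpha}\,,\qquad E_m=-u\sqrt N\,.
\end{equation}
The \emph{metabasins} at level $E_m$ are the components of $A_m=\{x:E(x)\le E_m\}$ under single spin flips. The transition will occur at $m=1$, that is, at
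\begin{equation}\label{eq:ec}
\Ec=-\sqrt{N\coth(\alpha)\Big[2\log N-\log\log N-\log\big(4\pi(1-e^{-2\alpha})^2\big)\Big]}\,.
\end{equation}
Note that $E_m-\Ec\sim\sqrt{N\coth(\alpha)/(2\log N)}\,\log m$.

Let $f=-E/\sqrt N$, and define the \emph{depth} of a configuration as $y(z)=u\,[f(z)-u]/(1+\rho)$, so that $A_m=\{y\ge0\}$. To a step $z\to z^i$ we attach its \emph{innovation} $\xi$ and a rescaled version $X$:
\begin{equation}\label{eq:innov}
\xi(z,i)=\frac{f(z^i)-\rho f(z)}{\sigma}\,,\qquad X=\tau(\xi-\tau)\,,\qquad\text{so that}\quad y(z^i)=\rho\,y(z)+X(z,i)\,.
\end{equation}
If $\xi$ is a standard Gaussian, the density of $X$ is
\begin{equation}\label{eq:dens}
\frac{\lambda+o(1)}{N}\,e^{-X-X^2/2\tau^2}\,,
\end{equation}
where the $o(1)$ does not depend on $X$.

{\it Metabasins are scale-free trees.}
Equations~\eqref{eq:innov} and \eqref{eq:dens} suggest the following random tree $\TT$. A vertex of depth $y$ has a Poisson number of children, with mean $\lambda e^{\rho y}$. The children have independent depths with density $e^{-y}$ on $y\ge0$. Unless its depth is specified, the root has depth density $(1+\rho)e^{-(1+\rho)y}$. A non-root vertex has on average $\lambda/(1-\rho)=m$ children. This is a high-level analogue of the branching description of Gaussian level sets on trees \cite{sznitman}.

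\begin{theorem}\label{th:tree}
Fix $m>0$. Given $y(x)=y_0\ge0$, the metabasin of $x$, with its depths and up to any fixed number of steps from $x$, converges in law to $\TT$ with root depth $y_0$. Two distant roots give independent trees. The fraction of configurations of $A_m$ around which the metabasin has a given shape, up to a fixed number of steps, converges in probability to the corresponding probability for $\TT$.
\end{theorem}

For the root, $e^{\rho y}$ exceeds $w\ge1$ with probability $w^{-1-1/\rho}$. The limiting fraction of configurations of $A_m$ with more than $k$ neighbors in $A_m$ therefore decays as $k^{-1-e^{2\alpha}}$, whereas in the REM the number of such neighbors is Poisson. The same tree describes scale-free random graphs \cite{norros}, here with degree exponent $2+e^{2\alpha}$. Scale-free networks of minima have been observed numerically in atomic clusters \cite{doye}.

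{\it A transition with continuously varying exponents.}
Let $\theta(y)$ be the probability that $\TT$ is infinite when its root has depth $y$, and let $\theta$ be its average over the root. Then
\begin{equation}\label{eq:theta}
\theta(y)=1-e^{-\lambda s e^{\rho y}}\,,\qquad s=\int_0^\infty\! e^{-y}\theta(y)\,dy\,,\qquad \theta=(1+\rho)\int_0^\infty\! e^{-(1+\rho)y}\theta(y)\,dy\,,
\end{equation}
where $s$ is the largest solution. It is positive exactly when $m>1$.

\begin{theorem}\label{th:giant}
For every $m>0$, the largest metabasin contains a fraction $\theta+o(1)$ of $A_m$, and the second largest a fraction $o(1)$, in probability.
\end{theorem}

To extract the critical behavior, write the equation for $s$ as $(m-1)s=\psi(\lambda s)$, with
\begin{equation}
\psi(t)=\frac1\rho\int_1^\infty(e^{-tw}-1+tw)\,w^{-1-1/\rho}\,dw\,.
\end{equation}
As $t\to0$, $\psi$ is asymptotic to a constant times $t^2$, $t^2\log(1/t)$ or $t^{1/\rho}$, for $\rho<\frac12$, $\rho=\frac12$ and $\rho>\frac12$ respectively. Since $\theta\sim(1+\rho)\lambda s$, we find, as $m\downarrow1$,
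\begin{equation}\label{eq:exponents}
\theta\asymp\begin{cases}
m-1\,,&\alpha>\frac12\log2\,,\\
(m-1)/|\log(m-1)|\,,&\alpha=\frac12\log2\,,\\
(m-1)^{1/(e^{2\alpha}-1)}\,,&\alpha<\frac12\log2\,.
\end{cases}
\end{equation}
At $m=1$, the generating function $G(t)$ of the size of a non-root subtree satisfies $G=t\,[G+\psi(\lambda(1-G))]$. Thus $\psi(\lambda(1-G))\sim1-t$ as $t\uparrow1$. By Karamata's Tauberian theorem, the limiting fraction of $A_1$ in metabasins larger than $n$ decays as $n^{-1/2}$, $(n\log n)^{-1/2}$ and $n^{-\rho}$ in the three cases. These are the exponents of percolation on scale-free networks \cite{cohen}. In the CREM they arise on a regular graph, from the correlations alone.

{\it No way out below the threshold.}
Theorem~\ref{th:giant} concerns typical configurations of $A_m$. The minima that govern activated dynamics are exponentially rarer, and a superpolynomial number of paths leaves each of them. We therefore need a quantitative bound.

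\begin{theorem}\label{th:decay}
Fix $m<1$. Uniformly in $1\le L\le\log^3N$, the probability that a given configuration is connected within $A_m$ to distance $L$ is at most $(m+o(1))^L$.
\end{theorem}

The difficulty is that a path may flip a spin many times, and so profit repeatedly from the same fluctuation. In App.~\ref{app:below} we replace an arbitrary path by a sequence of configurations in which every step requires a new, almost independent, fluctuation.

{\it Barriers and trapping times.}
Let $B(x,x')$ be the minimum, over single-flip paths from $x$ to $x'$, of the highest energy on the path. We consider Metropolis dynamics, with rates $\min\{1,e^{-[E(z^i)-E(z)]/T}\}$.

\begin{theorem}\label{th:trap}
Fix $\epsilon\in(0,1)$ and $T>0$, and condition on a value of $E(x)$ in $[-N/\epsilon,-\epsilon N]$. The following hold in probability, uniformly in that value.

(i) For $m<1$, the metabasin of $x$ at level $E_m$ lies within distance $C\log^2N$ of $x$, where $C=C(\alpha,m)$.

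(ii) If $x'$ is distant from $x$, and $E(x')$ is also conditioned to a value in this range, then
\begin{equation}
B(x,x')=\Ec+o\big(\sqrt{N/\log N}\big)\,.
\end{equation}

(iii) There is $\delta>0$ such that, for $\log^3N\le D\le\delta N$, the time $t_D$ at which the dynamics started at $x$ first reaches distance $D$ satisfies
\begin{equation}\label{eq:arrhenius}
T\log t_D=\Ec-E(x)+o\big(\sqrt{N/\log N}\big)\,.
\end{equation}

Without conditioning, (i) and (iii) hold for a ground state, and for all but a vanishing fraction of the configurations with $E\le-eN$, for any fixed $0<e<\sqrt{2\log2}$.
\end{theorem}

Equation~\eqref{eq:arrhenius} is the basic postulate of the Trap model. The level $\Ec$ does not depend on the minimum or on the temperature. To this accuracy, flipping $\log^3N$ spins takes as long as flipping a finite fraction of them.

{\it Discussion and Conclusion.}
The CREM has a sharp threshold energy, at which its metabasins percolate and its deep minima are escaped. This proves the identification of metabasins with traps of a common rim height, proposed in Ref.~\cite{crem}. It also corrects the location of that rim. Since $\Ec-\Eth\asymp\sqrt{N/\log N}\,\log\log N$, reaching $\Eth$ is not enough to escape, and Eq.~\eqref{eq:eth} underestimates lifetimes by a stretched-exponential factor.

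Our dynamical statement concerns single escapes. We have not derived two-time aging functions or the energy decay after a quench. All results are for fixed $\alpha$, and do not cover the fixed-$p$ regime $\alpha=p/N$. The exponent in Eq.~\eqref{eq:exponents} diverges as $\alpha\to0$, so the giant metabasin emerges more and more slowly as that regime is approached. It would be interesting to know what this becomes in the $p$-spin model.

\appendix
\section{Gaussian estimates}\label{app:gauss}
Throughout, $A=A_m$, and $c,C$ are positive constants independent of $N$. Expanding the logarithm in Eq.~\eqref{eq:model} gives
\begin{equation}\label{eq:kernel}
|K(d)-\rho^d|\le Ce^{-\alpha d}/N\quad(d\le N/2)\,,\qquad |K(d)|=|K(N-d)|\,.
\end{equation}
We call \emph{ideal} the covariances computed with $\rho^d$ in place of $K(d)$. A step $e=(z\to z^i)$ has \emph{head} $e^+=z^i$. A configuration $v$ is \emph{behind} $e$ if $v_i=z_i$, and \emph{ahead} of $e$ otherwise. Ideally, $\xi_e$ has variance one and
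\begin{equation}\label{eq:behind}
\mathrm{Cov}\big(f(v),\xi_e\big)=\begin{cases}0\,,&v\text{ behind }e\,,\\ \sigma\rho^{d(v,e^+)}\,,&v\text{ ahead of }e\,.\end{cases}
\end{equation}
In particular, if $v_i=z_i$, the ideal correlation of $\xi(z,i)$ and $\xi(v,i)$ is $\rho^{d(z,v)}$.

\begin{lemma}\label{lem:compare}
Let $\Sigma_s=(1-s)\Sigma_0+s\Sigma_1$, $0\le s\le1$, be covariance matrices whose inverses have absolute row sums at most $C$. At points $\zeta$ with all $|\zeta_a|\le C\tau$, the centered Gaussian densities for $\Sigma_0$ and $\Sigma_1$ agree up to a factor $\exp\big(C'\tau^2\sum_{ab}|(\Sigma_1-\Sigma_0)_{ab}|\big)$, with $C'$ independent of the dimension.
\end{lemma}
\begin{proof}
With $\Delta=\Sigma_1-\Sigma_0$, the $s$-derivative of the log-density is $\frac12\zeta^T\Sigma_s^{-1}\Delta\Sigma_s^{-1}\zeta-\frac12\mathrm{tr}(\Sigma_s^{-1}\Delta)$.
\end{proof}

The next bound will show that a low path does not drag other configurations down to its own level.

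\begin{lemma}\label{lem:drag}
Let $e_1,\dots,e_J$ be steps such that both ends of $e_j$ are behind $e_k$ whenever $j<k$. Let $z$ be ahead of all of them and the head of none. Then, for $t\ge\max(J,1)$,
\[
(1-\rho)\sum_j\rho^{d(z,e_j^+)}\le1-\rho^t-(1-\rho)^2\,.
\]
\end{lemma}
\begin{proof}
The steps flip distinct spins, and $z$ differs from $e_j^+$ on those of $e_{j+1},\dots,e_J$. So $d(z,e_j^+)\ge J-j$. Also $d(z,e_J^+)\ge1$. Summing gives the claim. The case $J=0$ is immediate.
\end{proof}

Finally, the field conditioned on values $f(x),f(x')=O(\sqrt N)$ at distant points can be realized as
\begin{equation}\label{eq:plant}
f(z)=g(z)+c_xK(d(x,z))+c_{x'}K(d(x',z))\,,
\end{equation}
where $g$ is an unconditioned field and $c_x,c_{x'}=O(\sqrt N)$ with probability tending to one. When conditioning on $f(x)$ alone, the last term is absent. Within distance $N/8$ of $x$, the two versions differ by an exponentially small amount.

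\section{Local structure: proof of Theorem~\ref{th:tree}}\label{app:tree}
Fix $h$ and a rooted ordered tree with $j$ edges and height at most $h$. There are $(1+o(1))N^j$ ways to embed it at $x$ so that its edges flip distinct spins. Orient the edges away from $x$. By Eqs.~\eqref{eq:kernel} and \eqref{eq:behind}, $f(x)$ and the $j$ innovations have covariance $I+O(1/N)$. By Lemma~\ref{lem:compare} and Eq.~\eqref{eq:dens}, the depths of the non-root vertices have conditional density
\begin{equation}\label{eq:treedens}
(1+o(1))\prod_v\frac\lambda N\,e^{\rho y_{\mathrm{parent}(v)}-y_v}\,,
\end{equation}
uniformly on compact sets.

Condition on these depths, and count the other neighbors in $A$ of the vertices of height less than $h$. A bounded number of neighbors $z$ are reached by flipping a spin already used. We have $f(x)=u+o(1)$, all tree innovations are $\tau+o(1)$, and $\sigma\tau=(1-\rho)u$. Lemma~\ref{lem:drag}, with breadth-first order and $t=d(x,z)$, then bounds the conditional mean of $f(z)$ by $u[1-(1-\rho)^2]+o(u)$. These neighbors lie in $A$ with vanishing probability.

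For an unused spin $i$, the neighbor $v^i$ is in $A$ when $X(v,i)\ge-\rho y_v$. This has probability $(\lambda+o(1))e^{\rho y_v}/N$. For a fixed number of such events with distinct spins, the joint probability factorizes up to $1+o(1)$. This follows from Lemma~\ref{lem:compare}, as values beyond $C\tau$ are negligible for large $C$. Two events with the same spin involve correlation at most $\rho$, so together they cost $N^{-2/(1+\rho)+o(1)}=o(1/N)$. Tuples with a repeated spin thus contribute nothing to the factorial moments. The count is therefore asymptotically Poisson, and vanishes with limiting probability $\exp(-\lambda\sum_ve^{\rho y_v})$.

Multiply this by Eq.~\eqref{eq:treedens} and by $N^j$, and divide by the number of orderings of the children. The result is the law of the first $h$ generations of $\TT$. These limits have total mass one, which proves convergence. The same computation applies jointly to two distant roots, since their cross covariances are exponentially small.

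Given $x,x'\in A$, the two root depths converge to independent exponentials of rate $1+\rho$, by the Gaussian tail formula. Non-distant pairs are negligible, because they are exponentially rare while $\PP(x\in A)\ge N^{-C}$. First and second moments now give the last assertion. They also give $|A|/\EX|A|\to1$ in $L^2$.

\section{Below the threshold: proof of Theorem~\ref{th:decay}}\label{app:below}
\subsection{From paths to chains}
Fix an integer $r\ge1$. For a sequence $z_0=x,z_1,\dots,z_n$ in $A$, let $Z_j=\{z_0,\dots,z_j\}$, and let $R_j$ be the smallest subcube containing $Z_j$. The sequence is a \emph{chain} if each $z_j$, $j\ge1$, has a companion $v_j\in A$ such that one of the following holds.
\begin{itemize}
\item[(a)] $v_j=z_{j-1}^{\,i}\notin R_{j-1}$ for some spin $i$, and $z_j=v_j$.
\item[(b)] $v_j=z_{j-1}^{\,i}\notin R_{j-1}$, and $z_j=w^i$ for some $w\in R_{j-1}\setminus A$ with $d(w,Z_{j-1})\le r$.
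\item[(c)] Both $v_j$ and $z_j$ lie in $R_{j-1}$, at distance more than $r$ from $Z_{j-1}$. Moreover $d(v_j,Z_{j-1})\le2r+1$ and $d(z_j,v_j)\le r$.
\end{itemize}
Initial segments of chains are chains. Replacing the last point $z_n$ by $v_n$ gives a chain with the same $R_n$.

\begin{lemma}\label{lem:chain}
Every configuration connected to $x$ within $A$ is the last point of a chain.
\end{lemma}
\begin{proof}
We claim that if $z\in A\cap R_n$ and $d(z,Z_n)\le r$, then some chain contained in $R_n$ ends at $z$. The lemma follows by moving along a path: a step leaving $R_n$ is appended as type (a), and any other step is covered by the claim.

We prove the claim by induction on $n$, the case $n=0$ being trivial. By a \emph{reset} we mean replacing $z_n$ by $v_n$, and then appending $z$ as a step of type (c) with companion $z$.

Suppose that step $n$ has type (c). If $d(z,Z_{n-1})\le r$, use the induction hypothesis. Otherwise $d(z,z_n)\le r$, and so $d(z,v_n)\le2r$. If $d(z,v_n)\le r$, replace $z_n$ by $z$. If not, reset.

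Suppose that step $n$ has type (a) or (b), and let $w$ be the projection of $z$ on $R_{n-1}$. If $d(w,Z_{n-1})>r$, then $z$ is at distance more than $r$ from both $Z_{n-1}$ and $v_n$. Hence $d(z,z_n)\le r$ and $d(z,Z_{n-1})\le2r+1$, and we reset. If $d(w,Z_{n-1})\le r$ and $w\notin A$, replace $z_n$ by $z$, as type (b) with the same companion. If $d(w,Z_{n-1})\le r$ and $w\in A$, induction gives a chain in $R_{n-1}$ ending at $w$. If $z\ne w$, append $z$ as type (a).
\end{proof}

\subsection{Counting chains}
Take $r=\lceil\sqrt{\log N}\rceil$. Since $\dim R_n\le n$, a connection to distance $L$ produces a chain of exactly $L$ steps. Given the earlier points, the numbers of choices for $z_j$ in the three cases are at most
\begin{equation}\label{eq:count}
N\,,\qquad NL(L+1)^r=N^{1+o(1)}\,,\qquad L(L+1)^{3r+1}=N^{o(1)}\,.
\end{equation}
Fix the points and the types. Consider $f(x)$ and the following variables for each step: $\xi(z_{j-1},i)$ in case (a), the pair $\xi(z_{j-1},i),\xi(w,i)$ in case (b), and $f(z_j)$ in case (c). In case (b), $w\ne z_{j-1}$, so the ideal correlation of the pair is at most $\rho$.

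The variables of earlier steps involve only points of $R_{j-1}$ within distance one of $Z_{j-1}$. By Eqs.~\eqref{eq:kernel} and \eqref{eq:behind}, covariances between different steps are $O(\rho^r)$. Let $\Sigma_0$ be the ideal covariance with those entries set to zero. The true covariance lies between $(1-\eta)\Sigma_0$ and $(1+\eta)\Sigma_0$, with $\eta=CL\rho^r$. The true density is thus at most $e^{CL\eta}=1+o(1)$ times the density for $(1+\eta)\Sigma_0$. The factor $1+\eta$ amounts to rescaling $u$, which changes $\lambda$ by $o(1)$. We may therefore compute with $\Sigma_0$, under which the steps are independent.

Put $\hat y_0=y(x)$. In the three cases define, respectively,
\[
\hat y_j=\rho\hat y_{j-1}+X(z_{j-1},i)\,,\qquad \hat y_j=X(w,i)\,,\qquad \hat y_j=y(z_j)\,.
\]
On a chain $\hat y_j\ge y(z_j)\ge0$, where case (b) uses $y(w)<0$. In case (b), $v_j\in A$ also forces $X(z_{j-1},i)+\rho\hat y_{j-1}\ge0$. We bound the conditional expectation of $e^{\rho\hat y_j}$ restricted to these constraints.

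In case (a), Eq.~\eqref{eq:dens} gives at most
\[
\frac{\lambda+o(1)}N\,e^{\rho\hat y_{j-1}}\int_0^\infty e^{-(1-\rho)y}dy=\frac{m+o(1)}N\,e^{\rho\hat y_{j-1}}\,.
\]
In case (b), we get at most
\[
\EX\exp\Big(X(w,i)+(1-\rho)\big[X(z_{j-1},i)+\rho\hat y_{j-1}\big]\Big)\le e^{-\frac{\tau^2}2[1+(1-\rho)^2]}\,e^{\rho\hat y_{j-1}}=N^{-1-(1-\rho)^2+o(1)}\,e^{\rho\hat y_{j-1}}\,.
\]
In case (c), and for $j=0$, we get at most $\EX e^{(1+\rho)y}=e^{-u^2/2}\le N^{-1+o(1)}$.

Multiplying by Eq.~\eqref{eq:count}, type (a) contributes $m+o(1)$ per step and the other types $o(1)$. Since $e^{\rho\hat y_L}\ge1$ on a chain, iterating proves the theorem.

\section{Above the threshold}\label{app:above}
\begin{proposition}\label{prop:connect}
Fix $m>1$ and $y_0,y_0'\ge0$. Let $x,x'$ be distant, and condition on values $f(x),f(x')\le C\sqrt N$ with $y(x)\ge y_0$ and $y(x')\ge y_0'$. Uniformly in these data, with probability at least $\theta(y_0)\theta(y_0')-o(1)$, a path in $A$ of length at most $N^6$ joins $x$ to $x'$.
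\end{proposition}

We apply the second moment method to a family of paths. As in small subgraph conditioning \cite{robinson}, we show that all the variance has a local origin, which here is the neighborhood of the endpoints. We work with the unconditioned field $g$ of Eq.~\eqref{eq:plant}.

\subsection{The paths}
Let $b$ be a large fixed integer. In this appendix $r=\lceil\log^2N\rceil$, $\ell=10r$, and $L$ is the first multiple of $b$ above $N^5$. Freeze $\ell$ spins on which $x$ and $x'$ agree, which keeps us away from antipodal pairs. Freeze also $2\ell+1$ or $2\ell+2$ spins on which they differ, so that they differ on an even number of the remaining $n$ free spins.

Run independent walks of $L$ steps from $x$ and from $x'$. Each step flips a uniformly chosen free spin, among those not flipped in the previous $\ell-1$ steps. We write $\langle\cdot\rangle$ for the average over walks. Given any history, a walk has two properties.

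(W1) At any time at least $\ell$ steps later, it lies in a given ball of radius $2r$ with probability at most $N^{-7r}$. Indeed, each point has probability at most $\ell!/(n-\ell)^\ell$.

(W2) At any time at least $N^3$ steps later, each point of its subcube with the right parity has probability $(1+o(1))2^{1-n}$. To see this, single out one step in every $3\ell$, and condition on all the others. The selected steps are then independent and uniform on the spins allowed by the nearby steps. Consider a Fourier character of a nonempty proper subset of the free spins, and fix one spin inside the subset and one outside. Whenever both are allowed, the selected step contributes a factor of modulus at most $1-2/n$. This happens for each successive selected step with conditional probability at least $1/2$. The character therefore has mean at most $e^{-cN^2/\ell}$ in modulus, and Fourier inversion gives (W2).

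A walk is \emph{straight} if its points more than $\ell$ steps apart are at distance more than $2r$. By (W1) this has probability $1-o(1)$. A ball of radius $k\le r$ contains at most $2k+1$ points of a straight walk.

The two walks \emph{meet} if they end with the same free spins. We then join their ends by a \emph{bridge}, which flips the differing frozen spins in a fixed order. One central edge of the bridge is left unoriented, and the others are steps pointing towards it. Two straight walks that meet, with their bridge, form an \emph{admissible} path $\gamma$.

Cut each walk into blocks of $b$ steps. In each block run the recursion $\hat y_t=\rho\hat y_{t-1}+X_t$. It starts from $y_0$ (or $y_0'$) in the first block, and from $0$ in the others. A block is \emph{good} if all $b$ values lie in $(1/Y,Y)$, for a large fixed $Y$. By Eq.~\eqref{eq:dens}, this has probability $(\mu+o(1))N^{-b}$, times $e^{\rho y_0}$ or $e^{\rho y_0'}$ for a first block. Here $\mu\to\lambda m^{b-1}$ as $Y\to\infty$, so we can take $\mu>1$. The bridge is good if all its steps have $X\in(1,2)$.

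Let $G_\gamma$ be the event that all blocks and the bridge are good. On $G_\gamma$, every innovation is $\tau+o(1)$. Passing from $g$ to $f$ in Eq.~\eqref{eq:plant} changes each $X$ on $\gamma$ by $O(\tau/\sqrt N)$, because each of $x,x'$ is either behind a step or far from it. By Eq.~\eqref{eq:innov}, $G_\gamma$ then implies $\gamma\subset A$ for the conditioned field.

Put $W_\gamma=\mathbf 1_{G_\gamma}/\PP(G_\gamma)$. Define $W^h_\gamma$ likewise, using only the first $h$ blocks of both walks. Set both to zero unless $\gamma$ is admissible, and let
\[
\mathcal Z=2^{n-1}\langle W_\gamma\rangle\,,\qquad \mathcal Z_h=2^{n-1}\langle W^h_\gamma\rangle\,.
\]
We need a lower bound on $\PP(\mathcal Z>0)$.

\subsection{Two paths}
Take admissible paths 1 and 2. On each side, we compare walk 2 with the walk 1 that has the same starting point. A step $e$ of walk 2 is
\begin{itemize}
\item \emph{fresh}, if every point of walk 1 within distance $r$ of its starting point is behind $e$;
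\item \emph{shared}, if it lands on walk 1 (such a step is not fresh);
\item \emph{irregular}, otherwise.
\end{itemize}
Consecutive steps flip different spins, so a shared step cannot follow a fresh one. A run of shared steps therefore begins at time one or after an irregular step. For a walk with $a$ shared and $k$ irregular steps, define $\Omega=(N/\kappa)^aN^{(1-c)k}$. Let $\Omega'$ be the same quantity on the side of $x'$.

\begin{lemma}\label{lem:pair}
There are $\kappa>1$ and $c\in(0,1)$ such that, for fixed $h$ and large $N$, both $\EX[W_1W_2]$ and $\EX[W_1^hW_2^h]$ are at most $C\Omega\Omega'$. An extra factor $N^{C\ell}$ is needed if the two bridges are within distance $r$. The constants do not depend on $h$.
\end{lemma}
\begin{proof}
In this proof $a$ and $k$ are totals over both sides. We \emph{keep} the innovations of path 1, of the fresh steps of path 2, and of bridge 2 if it is farther than $r$ from bridge 1.

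{\it Covariances.} By Eq.~\eqref{eq:behind}, the ideal covariance of two kept innovations is zero or $O(\rho^r)$, unless they belong to opposite halves of one bridge. The cross covariance of those halves is $\sigma^2\rho^{j+j'+1}$, with $j,j'\ge0$ counted from the center. This matrix has rank one and norm at most $\rho$. Hence the bridge covariance has an inverse with bounded absolute row sums, and a bridge is good with probability at least $N^{-C\ell}$. By Eq.~\eqref{eq:kernel} and straightness, all remaining corrections have absolute row sums $O(1/N)$. Lemma~\ref{lem:compare} thus applies to the kept variables, and also to path 2 alone.

A fresh step moves away from every point of walk 1 within distance $r$. So whenever walk 2 is within distance $r-1$ of walk 1, it has started or made a non-fresh step in the last $r$ steps. The covariances between path 1 and the kept variables of path 2 therefore have absolute sum at most $C\ell(a+k+1)/N$. Setting them to zero costs a factor $e^{o(a+k+1)}$.

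{\it Blocks.} Suppose that $J$ blocks of path 2 are not entirely fresh, and that they contain $F$ fresh steps, so that $bJ=F+a+k$. A block with both fresh and non-fresh steps contains an irregular step or the end of a shared run. Hence $F\le b(2k+2)$. In a good block $X$ is bounded, so each of these $F$ steps costs at most $C/N$.

In $\PP(G_2)$, decouple the bridge and each of the $J$ blocks from the rest, again at a cost $e^{o(a+k+1)}$. The probability that all the entirely fresh blocks are good then cancels between numerator and denominator. The probability of the constraints on kept variables, divided by $\PP(G_1)\PP(G_2)$, is at most
\begin{equation}\label{eq:ratio}
e^{o(a+k+1)}\frac{(C/N)^F}{(\mu N^{-b})^J}\le C^{k+1}N^{a+k}\kappa^{-a}\,,\qquad 1<\kappa<\mu^{1/b}\,,
\end{equation}
times $N^{C\ell}$ if bridge 2 was not kept.

{\it Irregular steps.} Let step $t$ of walk 2, say from $x$, be irregular, with head $z$. On $G_2$,
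\[
S_t\equiv g(z)-\rho^tg(x)=\sigma\sum_{s\le t}\rho^{t-s}\xi_s=u(1-\rho^t)+o(1)\,.
\]
Given kept innovations equal to $\tau+o(1)$, the covariance estimates above show that the conditional mean of $S_t$ is
\[
u(1-\rho)\sum_e\rho^{d(z,e^+)}+o(u)\,.
\]
The sum is over kept walk steps within distance $r/3$ of $z$ that have $z$ ahead. Order them by time, with walk 1 first. Straightness and freshness give the hypothesis of Lemma~\ref{lem:drag}, and $z$ is the head of none of them. If $t\le r$, then $x$ is behind all of them, so their number is at most $d(x,z)\le t$. If $t>r$, then $\rho^t=o(1)$. In both cases the conditional mean falls short of $u(1-\rho^t)$ by at least $(1-\rho)^2u-o(u)$.

The sum of the $k$ variables $S_t$ has variance at most $Ck$, by its expression in terms of innovations, and conditioning only lowers the variance. On $G_2$ this sum exceeds its conditional mean by $cku$, which has probability at most $N^{-c'k}$. Together with Eq.~\eqref{eq:ratio} this proves the bound for $W$. The proof for $W^h$ uses only the first $h$ blocks, and the omitted steps have weights at least one.
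\end{proof}

Call the pair of paths \emph{clean} if the bridges are farther than $r$ apart and, on each side, $k=0$ and $a<hb$. The paths then have common initial segments, after which path 2 is fresh. Split their distinct steps into three groups: the first $h$ blocks of all four walks, the rest of path 1, and the rest of path 2. By the estimates above, decoupling these groups costs a factor $1+o(1)$. Thus, uniformly over clean pairs,
\begin{equation}\label{eq:clean}
\EX\big[(W_1-W_1^h)(W_2-W_2^h)\big]=o(1)\,\EX[W_1^hW_2^h]\,.
\end{equation}
For any other pair, the left side is at most $\EX[W_1W_2]+\EX[W_1^hW_2^h]$.

\subsection{Averaging over the second path}
Fix path 1, and let walk 2 run freely on one side. Say that it is \emph{in contact} when it is within distance $r$ of walk 1. From any history, the expected time in contact is at most $2\ell$, by (W1). In contact, at most $3r^2$ spins give a non-fresh step, and out of contact none does.

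A run of $a$ shared steps has probability at most $C(n-\ell)^{-a}$, since it must follow walk 1 without reversing. Give the walk the weight $\Omega\kappa^{(a+k)/2}$. A run, summed over its length, then has bounded weighted probability. An irregular step followed by a run, summed over its time of occurrence, has weighted probability at most $C\ell^3N^{-c}=o(1)$. Summing a geometric series over the number of irregular steps gives $\langle\Omega\kappa^{(a+k)/2}\rangle\le C$. The same bound holds for the future weight, from any history. The series also gives
\begin{equation}\label{eq:weights}
\langle\Omega;\,k\ge1\rangle=o(1)\,,\qquad\langle\Omega;\,a+k\ge j\rangle\le C\kappa^{-j/2}\,.
\end{equation}

Call the walk \emph{late} if it is in contact at some time in $[L-N^3,L]$. We claim that
\begin{equation}\label{eq:late}
\langle\Omega;\,\text{late}\rangle\le2^{-n}e^{C\log^3N}\,.
\end{equation}
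The earlier times contain at least $N^2/2$ disjoint intervals of $N^3$ steps. If each contains a non-fresh step, Eq.~\eqref{eq:weights} gives the bound $Ce^{-cN^2}$. Otherwise, sum over the choice of an entirely fresh interval. The mean weight before it is bounded. By (W2), a contact at or after its end has probability at most $CL^2(N+1)^r2^{-n}$. No weight is gained before that contact, and the mean weight after it is bounded. This proves Eq.~\eqref{eq:late}.

Now require the two sides of path 2 to meet, and multiply by $2^{n-1}$. If a side is not late, its values of $a$ and $k$ are determined by time $L-N^3$. By (W2), meeting then costs at most $C2^{-n}$, which cancels the prefactor. The case of exactly one late side thus contributes at most $2^{-n}e^{C\log^3N}$, including the factor $N^{C\ell}$. So does the case of two late sides, by applying Eq.~\eqref{eq:late} to both. When neither side is late the bridges are far apart, and we use Lemma~\ref{lem:pair} with Eqs.~\eqref{eq:clean} and \eqref{eq:weights}. The remaining average over path 1 has total mass $1+o(1)$. Hence
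\begin{equation}\label{eq:l2}
\limsup_{N\to\infty}\EX(\mathcal Z-\mathcal Z_h)^2\le C\kappa^{-hb/2}\,.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:connect}}
Given the first $hb$ steps on both sides, the path is admissible with probability $(1+o(1))2^{1-n}$, by (W1) and (W2). Therefore
\[
\mathcal Z_h=(1+o(1))\,\frac{U_h}{e^{\rho y_0}\mu^h}\,\frac{U_h'}{e^{\rho y_0'}\mu^h}\,,
\]
where $U_h$ and $U_h'$ count the walks of $h$ good blocks from $x$ and $x'$. Apply Theorem~\ref{th:tree}, using Eq.~\eqref{eq:plant} with root depths $y_0,y_0'$. By symmetry among the spins, the frozen ones appear in the first $hb$ generations with vanishing probability. So $U_h,U_h'$ converge in law to generation sizes of two independent Galton--Watson processes. Their offspring laws have finite variance, and mean $\mu>1$ after the first generation.

For such a process, the generation size divided by its mean converges almost surely, and the limit is positive on survival \cite{athreya}. Now use
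\[
\PP(\mathcal Z=0)\le\PP(\mathcal Z_h\le\eta)+\eta^{-2}\,\EX(\mathcal Z-\mathcal Z_h)^2\,,
\]
and let $N\to\infty$, $h\to\infty$ and $\eta\to0$, in this order. By Eq.~\eqref{eq:l2}, $\liminf\PP(\mathcal Z>0)$ is at least the product of the two survival probabilities.

Finally, let $Y\to\infty$. The first offspring law on the side of $x$ becomes that of generation $b$ of $\TT$ with root depth $y_0$. The later ones become the same with root depth $0$. As $b\to\infty$, these sizes exceed any fixed number with probabilities tending to $\theta(y_0)$ and $\theta(0)>0$. Each first-generation individual thus has survival probability bounded away from zero, and the overall survival probability tends to $\theta(y_0)$. The same holds for $x'$, which proves the proposition.

\section{The giant metabasin and the deep minima}
\subsection{Proof of Theorem~\ref{th:giant}}
We follow the argument of Ref.~\cite{hofstad}. Let $\phi_1\ge\phi_2\ge\dots$ be the fractions of $A$ in the different metabasins. By Theorem~\ref{th:tree}, the fraction in metabasins larger than a fixed $j$ tends to $\PP(|\TT|>j)$, which decreases to $\theta$. Hence, in probability,
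\[
\phi_1+\phi_2\le\theta+o(1)\,,\qquad\sum_i\phi_i^2\le\theta\phi_1+o(1)\,.
\]
This settles $m\le1$. For $m>1$, integrate Proposition~\ref{prop:connect} over the root depths and sum over distant pairs. Since $|A|/\EX|A|\to1$ in $L^2$, we get $\EX\sum_i\phi_i^2\ge\theta^2-o(1)$. These bounds force $\phi_1\to\theta$ and $\phi_2\to0$.

\subsection{Proof of Theorem~\ref{th:trap}}
(i) Take $m<m'<1$ and $R=\lceil\alpha^{-1}\log N\rceil$. In Eq.~\eqref{eq:plant}, $|f-g|\le1/N$ at distances from $x$ between $R$ and $\log^3N$. Suppose the metabasin of $x$ reaches distance $R+L\le\log^3N$. Then some point at distance $R$ from $x$ is connected to distance $L$ from itself, at level $E_{m'}$ of the field $g$. By Theorem~\ref{th:decay}, this has probability at most $N^R(m'+o(1))^L$. The bound vanishes for $L=C\log^2N$ with $C$ large.

(ii) The proof of (i) is unchanged when we also condition on $E(x')$, so $B>E_m$ for each $m<1$. For $m>1$, Proposition~\ref{prop:connect} applies with arbitrarily large $y_0,y_0'$, and $\theta(y_0)\to1$. Thus $B\le E_m$. Now let $m\to1$ from both sides.

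(iii) Let $\pi(z)=e^{-E(z)/T}$. By reversibility, the probability of being at $z$ at any given time is at most $\pi(z)/\pi(x)$. The probability flux along an edge $z\to z^i$ is then at most $\pi(z^i)/\pi(x)$. For $m<1$, part (i) shows that at most $e^{C\log^3N}$ edges leave the metabasin of $x$, and one of them must be crossed before $t_D$. All of them end above $E_m$. So the probability that $t_D\le t$ is at most
\[
t\,e^{C\log^3N}e^{-[E_m-E(x)]/T}\,.
\]

For the upper bound, let $\mathcal B$ be the ball of radius $\delta N$ around $x$, with $\delta<1/8$. Every other point of $\mathcal B$ has conditional mean energy at least $E(x)+(1-\rho-o(1))\epsilon N$, and variance at most $N$. For small $\delta$, a union bound puts all of them above $E(x)+(1-\rho)\epsilon N/2$. Decreasing $\delta$ if necessary, $\pi(\mathcal B)\le2\pi(x)$.

The mean of $t_D$ is at most $\pi(\mathcal B)$ times the effective resistance from $x$ to distance $D$, for the conductances $\min\{\pi(z),\pi(z^i)\}$ \cite{bovier}. For $m>1$, Proposition~\ref{prop:connect} and the remark after Eq.~\eqref{eq:plant} give a path from $x$ to distance $D$, of length at most $N^6$, that stays below $E_m+o(1)$. Its resistance bounds the effective one. The mean of $t_D$ is thus at most $3N^6e^{[E_m-E(x)]/T}$. Markov's inequality and the limit $m\to1$ give Eq.~\eqref{eq:arrhenius}.

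It remains to remove the conditioning. Let $\mathcal N$ count the configurations below a level in $[-N/\epsilon,-\epsilon N]$. Given that $x$ is counted, any $z\ne\pm x$ is counted with probability at most $e^{-cN}$, since $|K|\le\rho+o(1)$. For small $\eta$, the points $z\ne\pm x$ within distance $\eta N$ of $\pm x$ therefore contribute $o(1)$ in total. For all other $z$, $K$ is exponentially small and the joint probability factorizes up to $1+o(1)$. Hence
\[
\mathrm{Var}\,\mathcal N\le(2+o(1))\,\EX\mathcal N+o\big((\EX\mathcal N)^2\big)\,.
\]
For small $\epsilon$, energies below $-N/\epsilon$ are negligible. By the uniformity of the conditional statements, the expected number of counted configurations that violate (i) or (iii), at any fixed accuracy, is $o(\EX\mathcal N)$. The level $-eN$ gives the claim on typical deep configurations. For the ground state, choose the level so that $\EX\mathcal N$ is a large constant $M$. With probability at least $1-2/M-o(1)$, some configuration is counted and none of those counted is exceptional. Letting $M\to\infty$ completes the proof.

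\end{document}
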